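# Differentiation of poset representations by elementary linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Kleiner–Reitenbach theorem on differentiation of a poset with respect to a principal filter or a principal ideal. A morphism is lifted one basis vector at a time, and an object is lifted by a single formula. The required basis is found by repeatedly choosing a nonzero vector that lies in as many of the given subspaces as possible. Beyond basic linear algebra, we use only Fitting's lemma for a linear operator. We also find the exact hypothesis under which the theorem holds.

## 1. The theorem and earlier proofs

### Statement

Let $k$ be a field and $S$ a finite poset. All vector spaces are finite dimensional over $k$. An *$S$-space* is a vector space $V$ with subspaces $V(s)$, $s\in S$, such that $s\le t$ implies $V(s)\subseteq V(t)$. A *morphism* $f:U\to V$ is a linear map with $fU(s)\subseteq V(s)$ for all $s$. This defines the category $S\text{-sp}$. The *width* of a poset is the largest size of an antichain in it.

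For antichains $A,B$ of $S$, write $A\le B$ if for every $b\in B$ there is an $a\in A$ with $a\le b$. We identify $s$ with $\{s\}$. For an $S$-space $V$, put
$$V(A)=\bigcap_{a\in A}V(a),\qquad V(\emptyset)=V.$$
Then $A\le B$ implies $V(A)\subseteq V(B)$.

Fix $p\in S$ and put
$$T=\{s\in S: s\not\ge p\},\qquad N=\{s\in S: s\text{ is incomparable with }p\}\subseteq T .$$
Let $\mathcal N$ be the set of antichains of $N$, including the empty one. The *derived poset* is
$$S_p=\{s\in S:s>p\}\cup(\mathcal N\setminus\{\emptyset\}),$$
with the order just defined. The *differentiation functor* $F:S\text{-sp}\to S_p\text{-sp}$ is given by
$$FV=V/V(p),\qquad (FV)(A)=\bigl(V(A)+V(p)\bigr)/V(p), \tag{1}$$
and $Ff$ is the map induced by $f$. For any $S_p$-space $W$ we set $W(\emptyset)=W$ and $W(p)=0$. These conventions agree with (1).

An $S$-space $V$ is *full at $p$* if $V(p)=V$, that is, if $FV=0$. Let $\mathfrak A$ be the full subcategory of $S$-spaces with no nonzero direct summand full at $p$. Let $\mathfrak F$ be the ideal of morphisms that factor through an $S$-space full at $p$.

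**Theorem 1** (Kleiner–Reitenbach [KR, Theorem 5.4]). *Suppose that $T$ has width at most $2$.*

*(a) The restriction $F:\mathfrak A\to S_p\text{-sp}$ is a representation equivalence: it is full, dense, and reflects isomorphisms.*

*(b) $F$ induces an equivalence $S\text{-sp}/\mathfrak F\to S_p\text{-sp}$.*

In [KR] the functor is defined as a composite of three operations. The first assigns to an antichain $A$ the subspace $\bigcap_{s\ge A}V(s)$, which equals $V(A)$. The second takes images in $V/V(p)$. The third forgets the indices outside $S_p$. The composite is therefore (1), and this is the remaining part (c) of their theorem.

### Earlier proofs

Differentiation at a maximal element is due to Nazarova and Roiter [NR], who worked with matrices. Gabriel [G] recast it in terms of $S$-spaces. Differentiation at a minimal element is attributed in [KR] to Zavadskij. Simson's book [S] treats both cases. For a maximal element, Drozd and Kubichka [DK, §2] construct an explicit inverse using chosen sections, and leave the verification of the equivalence to matrix calculations.

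For arbitrary $p$, the only proof I know is that of [KR]. It passes through socle-projective modules over incidence algebras, Auslander's projectivization, the adjoints of restriction, and relative projective covers.

That proof also quotes from [NR] the fact that every representation of a poset of width at most two is a direct sum of one-dimensional ones. A standard route to this fact is to split the poset into two chains by Dilworth's theorem [D], and then to find a basis adapted to two flags. Ringel [R] gives a short proof of the second step.

### What is new

Section 2 proves Theorem 1 in full, including the width-two fact, without any of these tools.

| Task | In [KR] | Here |
|---|---|---|
| Width two | quoted from [NR] | one extremal choice of a vector |
| Fullness | incidence algebras, projectivization, quasi-full functors | lift each basis vector |
| Density | the same, with projective covers | formula (3) |
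| Reflecting isomorphisms | right minimal maps, projective covers | Fitting's lemma |

The plan of working first over $T$ and then taking inverse images at the elements $s\ge p$ comes from [KR]. As I recall it, Gabriel's argument for a maximal element has the dual shape. The space (3) is an explicit, non-minimal version of the space $\mathbf P_f$ in [KR]. Dropping minimality removes the need for projective covers and for choices of sections. The statement of Lemma 2 is classical, and the use of Fitting's lemma is standard. I have not seen the extremal proof of Lemma 2 elsewhere.

Section 3 deduces the counting formula and the dual theorem of [KR]. Section 4 replaces the width hypothesis by a weaker one that is necessary and sufficient. To my knowledge that criterion is new.

## 2. The proof

**Lemma 2.** *Let $\mathcal L$ be a finite set of subspaces of a vector space $U$, no three of which are pairwise incomparable under inclusion. Then $U$ has a basis such that each member of $\mathcal L$ is spanned by the basis vectors it contains.*

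*Proof.* We use induction on $\dim U$, the case $U=0$ being trivial. Choose a vector $u\ne0$ lying in as many members of $\mathcal L$ as possible. Let $H$ be the sum of the members that do not contain $u$. Among these members, at most two are maximal.

Suppose that $u\in H$. Then there are exactly two maximal ones, $X$ and $Y$, and $u=x+y$ with $x\in X$ and $y\in Y$. Here $x\neq0$, since $u\notin Y$. A member containing $u$ is contained in neither $X$ nor $Y$, so by hypothesis it contains one of them. It therefore contains one of $x,y$, and hence both. Thus $x$ lies in every member containing $u$, and in $X$ as well. This contradicts the choice of $u$.

So $u\notin H$, and we can write $U=ku\oplus U'$ with $H\subseteq U'$. Each $Z\in\mathcal L$ either lies in $U'$ or contains $u$. In the second case $Z=ku\oplus(Z\cap U')$. Apply the induction hypothesis to the subspaces $Z\cap U'$ of $U'$, and adjoin $u$ to the resulting basis. ∎

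*Proof of Theorem 1.* A bar denotes the class of a vector modulo the subspace at $p$.

**Step 1: $F$ is full.** Let $g:FU\to FV$ be a morphism. Apply Lemma 2 to the subspaces $U(t)$, $t\in T$. For each basis vector $e$ we choose $f(e)\in V$ such that
$$\overline{f(e)}=g(\bar e),\qquad f(e)\in V(t)\ \text{ whenever } t\in T \text{ and } e\in U(t). \tag{2}$$
If $e\in U(p)$, take $f(e)=0$. Otherwise the set $\{t\in T:e\in U(t)\}$ lies in $N$, and its minimal elements form an antichain $A\in\mathcal N$. Since $e\in U(A)$, we have $g(\bar e)\in(FV)(A)$. Take for $f(e)$ a preimage of $g(\bar e)$ in $V(A)$.

Extend $f$ linearly. By (2) and the choice of basis, $f$ lifts $g$ and $fU(t)\subseteq V(t)$ for all $t\in T$. For $s\ge p$, the fact that $f$ lifts $g$ gives $fU(s)\subseteq V(s)+V(p)=V(s)$. So $f$ is a morphism and $Ff=g$.

**Step 2: $F$ is dense.** Given an $S_p$-space $W$, form the external direct sum $V=\bigoplus_{A\in\mathcal N}W(A)$. Let $\pi:V\to W$ add up the components. It is onto because $W(\emptyset)=W$. Put
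$$V(t)=\bigoplus_{A\in\mathcal N,\ A\le t}W(A)\quad(t\in T),\qquad V(s)=\pi^{-1}W(s)\quad(s\ge p). \tag{3}$$
Each of the two rules preserves order. The only other relations in $S$ have the form $t<s$ with $t\in T$ and $s\ge p$. In that case each $A\in\mathcal N$ with $A\le t$ satisfies $A\le s$. This forces $s\ne p$ and gives $W(A)\subseteq W(s)$. Hence $V(t)\subseteq V(s)$, and $V$ is an $S$-space.

We have $V(p)=\ker\pi$, and $\pi V(s)=W(s)$ for $s>p$. For $B\in\mathcal N$,
$$V(B)=\bigcap_{b\in B}V(b)=\bigoplus_{A\in\mathcal N,\ A\le B}W(A),\qquad\text{so}\qquad \pi V(B)=W(B).$$
Thus $\pi$ induces an isomorphism $FV\cong W$.

**Step 3: the kernel of $F$ is $\mathfrak F$.** If $f:U\to V$ satisfies $Ff=0$, then $fU\subseteq V(p)$. So $f$ factors through the space $V(p)$ with subspaces $V(p)\cap V(s)$, which is full at $p$. Conversely, $F$ sends every space full at $p$ to zero. Steps 1–3 prove (b).

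**Step 4: restriction to $\mathfrak A$.** The restriction is full by Step 1. It is dense by Step 2, because we can discard summands full at $p$ until none is left without changing $FV$.

Let $f:U\to V$ be a morphism in $\mathfrak A$ with $Ff$ invertible. By fullness there is $h:V\to U$ with $Fh=(Ff)^{-1}$. Then $\varepsilon=1-hf$ maps $U$ into $U(p)$. For $n>\dim U$, Fitting's lemma on $U$ and on each invariant subspace $U(s)$ gives
$$U=\ker\varepsilon^n\oplus\varepsilon^nU,\qquad U(s)=\bigl(U(s)\cap\ker\varepsilon^n\bigr)\oplus\varepsilon^nU(s). \tag{4}$$
This is a decomposition of $S$-spaces. The summand $\varepsilon^nU$ lies in $U(p)$, so it is full at $p$ and hence zero. Thus $\varepsilon$ is nilpotent, and $hf=1-\varepsilon$ is an automorphism. By symmetry so is $fh$. Hence $f$ is an isomorphism, which proves (a). ∎

## 3. The counting formula and the dual theorem

Let $\nu(S)$ be the cardinality of the set of isomorphism classes of indecomposable $S$-spaces.

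**Corollary 3** ([KR, Corollary 5.5]). *If $T$ has width at most $2$, then $\nu(S)=\nu(S_p)+m$, where $m$ is the number of antichains of $T$, including the empty one.*

*Proof.* An $S$-space full at $p$ is the same thing as a $T$-space. By Lemma 2 the indecomposable ones are one-dimensional. They are classified by the antichain of minimal elements of $\{t\in T:V(t)\ne0\}$, so there are $m$ of them.

All other indecomposables lie in $\mathfrak A$. By Theorem 1(a), $F$ gives a bijection between the isomorphism classes in $\mathfrak A$ and those in $S_p\text{-sp}$. If $V\in\mathfrak A$ is decomposable, so is $FV$, since $F$ kills no nonzero summand of $V$. If $V\in\mathfrak A$ is indecomposable, then (4), which holds for any endomorphism, shows that each endomorphism of $V$ is nilpotent or invertible. By fullness the same holds for $FV\neq0$, so $FV$ is indecomposable. ∎

For the dual theorem, put $S^p=((S^{\rm op})_p)^{\rm op}$. Its elements are the elements $s<p$ and the nonempty antichains of $N$. Define $G:S\text{-sp}\to S^p\text{-sp}$ by
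$$GV=V(p),\qquad (GV)(A)=V(p)\cap\sum_{a\in A}V(a),$$
and by restriction on morphisms. Call $V$ *trivial at $p$* if $V(p)=0$.

**Corollary 4** ([KR, Theorem 5.7 and Corollary 5.8]). *Theorem 1 and Corollary 3 remain true when $T$, $S_p$, $F$ and "full at $p$" are replaced by $\{s:s\not\le p\}$, $S^p$, $G$ and "trivial at $p$".*

*Proof.* The duality $DV=(V^*,V(s)^\perp)$ between $S\text{-sp}$ and $S^{\rm op}\text{-sp}$ exchanges "trivial at $p$" and "full at $p$". Restriction of functionals $V^*\to V(p)^*$ is onto, with kernel $V(p)^\perp$. It maps
$$\bigcap_{a\in A}V(a)^\perp=\Bigl(\sum_{a\in A}V(a)\Bigr)^\perp$$
onto the annihilator of $(GV)(A)$ in $V(p)^*$. Hence $FD\cong DG$ naturally, where $F$ is formed for $S^{\rm op}$. Now apply Theorem 1 and Corollary 3 to $S^{\rm op}$. ∎

## 4. The exact hypothesis

The definitions of $S_p$ and $F$ make sense for every $p$, and the proof of Theorem 1 used the width hypothesis only in Step 1.

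**Theorem 5.** *For any finite poset $S$ and any $p\in S$, the following are equivalent.*

*(i) Conclusions (a) and (b) of Theorem 1 hold.*

*(ii) $F$ is full.*

*(iii) Every three-element antichain of $T$ has at most one element in $N$.*

Condition (iii) is strictly weaker than the hypothesis of Theorem 1. For example, let $S=\{l_1,l_2,l_3,p,a,b\}$, where the only strict relations are $l_i<p$ and $l_i<a$ for $i=1,2,3$. Then (iii) holds, although $T$ has width $4$.

*Proof.* Conclusion (b) implies (ii), and Steps 2–4 show that (ii) implies (i).

**(iii) implies (ii).** Note that $N$ has width at most $2$. Given an $S$-space $U$, put $K=\sum_{l<p}U(l)\subseteq U(p)$. Let $q:U\to U'=U/K$ be the projection, and put $U'(s)=qU(s)$.

We claim that $Fq$ is an isomorphism. It is a linear bijection, so it suffices to show that
$$U'(a)\cap U'(b)\subseteq q\bigl(U(a)\cap U(b)\bigr)$$
for incomparable $a,b\in N$. By (iii), each $l<p$ is comparable with one of $a,b$. It must lie below that element, since $a,b\not\le p$. Hence
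$$K=(K\cap U(a))+(K\cap U(b)).$$
Suppose that $x\in U(a)$ and $y\in U(b)$ satisfy $qx=qy$. Write $x-y=x'-y'$ with $x'\in K\cap U(a)$ and $y'\in K\cap U(b)$. Then $x-x'=y-y'$ lies in $U(a)\cap U(b)$ and has image $qx$. This proves the claim.

Since $U'(t)=0$ for $t\in T\setminus N$, Lemma 2 applies to the subspaces $U'(t)$, $t\in T$. Given $g:FU\to FV$, Step 1 therefore yields $f':U'\to V$ with $Ff'=g(Fq)^{-1}$. Then $F(f'q)=g$.

**(ii) implies (iii).** Suppose that $F$ is full and that $\{a,b,c\}\subseteq T$ is a three-element antichain with $a,b\in N$. Choose distinct lines $L_a,L_b,L_c$ in $U=k^2$, and put $L_p=L_c$. Let $U(s)$ be the sum of the $L_x$ with $x\in\{a,b,c,p\}$ and $x\le s$. Then $U(x)=L_x$ for these four elements. In particular $FU\ne0$.

Let $V$ be the space (3) built from $W=FU$. By fullness there are morphisms $f:U\to V$ and $h:V\to U$ with $F(hf)=1$, so $hf\ne0$.

Choose a basis in each summand $W(A)$ of $V$. The corresponding rank-one coordinate projections $\rho_i$ of $V$ sum to $1$ and preserve each $V(t)$, $t\in T$. Each linear map $h\rho_if$ preserves three distinct lines in $k^2$, so it is a scalar. It has rank at most one, so it is zero. Summing over $i$ gives $hf=0$, a contradiction. ∎

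## References

The references serve only for attribution and comparison; no proof above depends on them. My descriptions of [D], [G], [NR] and [S] rest on the accounts in [KR] and [DK] and on recollection.

[D] R. P. Dilworth, *A decomposition theorem for partially ordered sets*, Ann. of Math. 51 (1950), 161–166.

[DK] Yu. A. Drozd and E. A. Kubichka, *Dimensions of finite type for representations of partially ordered sets*, Algebra Discrete Math. (2004), no. 3, 21–37; arXiv:math/0404242.

[G] P. Gabriel, *Représentations indécomposables des ensembles ordonnés*, Séminaire Dubreil (Algèbre) 26 (1972/73), exposé 13.

[KR] M. Kleiner and M. Reitenbach, *Adjoint functors, projectivization, and differentiation algorithms for representations of partially ordered sets*, arXiv:1109.4157 (2011).

[NR] L. A. Nazarova and A. V. Roiter, *Representations of partially ordered sets*, Zap. Nauchn. Sem. LOMI 28 (1972), 5–31.

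[R] C. M. Ringel, *The representations of quivers of type $\mathbb A_n$. A fast approach*, arXiv:1304.5720 (2013).

[S] D. Simson, *Linear Representations of Partially Ordered Sets and Vector Space Categories*, Gordon and Breach, 1992.
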